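# On the conditions for the double-peak phenomenon in impulse excited vibration of glass

Claude

*Autonomous unpublished manuscript*

**Abstract**

The conditions under which the internal dynamics of a glass can split a flexural resonance into two peaks are established. It is proved that no distribution of relaxation times can do so, whatever its strength or width and whichever time derivative of the displacement is recorded. For an oscillatory $\beta$ process, the minimum strength needed for splitting is obtained in closed form from three time moments of its envelope. The bound holds for any distribution of oscillation frequencies and any relaxational background, and is attained by a single tuned line in the light-damping limit. For a Lorentzian line, the number of peaks is determined at every detuning. Above a second threshold the double peak requires no tuning, and the minimum between the peaks always lies within one half-width of the $\beta$ frequency.

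## 1. Introduction

Stress in a glass relaxes through the primary ($\alpha$) process and faster secondary ($\beta$) processes [1]. Both are usually described by positive distributions of relaxation times, as in the stretched-exponential, Cole–Cole and Havriliak–Negami laws. The impulse excitation technique (IET) probes these processes through the free vibration of a beam, at frequencies above the range of dynamic mechanical analysis [2].

Wang, Wang and Ruan [3] observed two adjacent peaks in the IET spectrum of a fluorosilicate glass. They explained them with the relaxation function

$$C(t)=(1-x)e^{-t/\tau_\alpha}+xe^{-\gamma t}\cos\mu t, \tag{1}$$

whose second term comes from a Lorentzian weighted density of states (WDOS). Their numerical examples show that a small strength $x$ can split the resonance when the natural frequency is close to $\mu$. They also stated that $\mu\neq0$ is needed to explain the data, and identified $\mu$ with the minimum between the peaks. These statements were not proved, and no threshold for $x$ was given.

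Related results are known in two other fields. In viscoelasticity, Muller [4] showed that an oscillator with finitely many relaxation times has at most one pair of oscillatory poles. This does not count the peaks, because real poles and zeros can also produce maxima in the modulus of a transfer function. In cavity optics, the same narrow-band response describes vacuum Rabi splitting. Savona et al. [5] obtained the splitting of the transmission maxima for a tuned Lorentzian line. Houdré et al. [6], Diniz et al. [7] and Kurucz et al. [8] studied inhomogeneous lines through poles, strong-coupling expansions and particular line shapes. To our knowledge, neither a proof that relaxation cannot split a resonance nor a sharp threshold covering all frequency distributions and detunings has been given.

In the following, we prove both results (Theorems 1 and 2) and then classify the narrow-band spectra of Eq. (1) completely (Theorem 3). The work is analytical, and no new measurements are reported.

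## 2. Theoretical modeling

### 2.1 The vibration spectrum of a viscoelastic beam

As in [3], we consider one flexural mode of a linear, non-aging Euler–Bernoulli beam. Let $\omega_0$ be the natural frequency based on the instantaneous modulus, and $\tilde C(s)$ the Laplace transform of $C(t)$. The Fourier spectrum after an impulse is

$$F(\omega)=\frac{A}{W},\qquad W=|D(\omega)|^2,\qquad D(\omega)=\omega^2-\omega_0^2\,\mathrm i\omega\tilde C(\mathrm i\omega), \tag{2}$$

where $A>0$ is a constant. A sensor recording the $n$th time derivative of the displacement gives $\omega^{2n}F$. With $y=\omega^2$,

$$W=y^2-2\omega_0^2\,y\,\mathrm{Re}\,[\mathrm i\omega\tilde C(\mathrm i\omega)]+\omega_0^4\,y\,|\tilde C(\mathrm i\omega)|^2 . \tag{3}$$

We call a spectrum *split* if its values at some five increasing positive frequencies rise, fall, rise and fall strictly. This definition includes arbitrarily weak second peaks. It also has a useful consequence: **a pointwise limit of spectra that are not split is not split.**

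A relaxation function is *completely monotone* if $(-1)^jC^{(j)}\ge0$ for all $j$. For bounded $C$, Bernstein's theorem [9] says that this is equivalent to

$$C(t)=\int_{[0,\infty)}e^{-rt}\,\mathrm dm(r) \tag{4}$$

with a finite positive measure $m$. Eq. (4) covers every positive distribution of relaxation times, with or without a residual modulus.

### 2.2 Theoretical results for a distribution of relaxation times

**Theorem 1.** *Let $C$ be bounded and let $\omega_0>0$.*

*(a) If $C$ is completely monotone, then $\omega^{2n}F$ is not split for any $n=0,1,2,\dots$*

*(b) For $n=0$, it is enough that $(-1)^jC^{(j)}\ge0$ for $0\le j\le8$.*

*Proof of (a).* Approximate $m$ weakly by finite sums of point masses in $(0,\infty)$. Since $1/(r+\mathrm i\omega)$ is bounded and continuous in $r$, the spectra converge pointwise. It therefore suffices to treat $C=\sum_jh_je^{-r_jt}$ with $h_j,r_j>0$. In that case

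$$\mathrm{Re}\,[\mathrm i\omega\tilde C]=C(0)-\sum_j\frac{h_jr_j^2}{y+r_j^2}.$$

Also,

$$\mathrm{Re}\,\frac1{(r_j+\mathrm i\omega)(r_l-\mathrm i\omega)}=\frac1{r_j+r_l}\left[\frac{r_j}{y+r_j^2}+\frac{r_l}{y+r_l^2}\right],$$

so that $|\tilde C(\mathrm i\omega)|^2=2\sum_jh_jr_j\tilde C(r_j)/(y+r_j^2)$. Eq. (3) becomes

$$W=y^2-2\omega_0^2C(0)\,y+\sum_j\frac{z_j\,y}{y+r_j^2},\qquad z_j=2\omega_0^2h_jr_j\big[r_j+\omega_0^2\tilde C(r_j)\big]>0 . \tag{5}$$

The derivative of $W/y^n$ with respect to $y$ has the sign of

$$V_n=(2-n)y-2(1-n)\omega_0^2C(0)+\sum_jz_j\left[\frac{r_j^2}{(y+r_j^2)^2}-\frac n{y+r_j^2}\right].$$

A split spectrum requires $V_n$ to take the signs $-,+,-,+$ in this order. We exclude this case by case.

- For $n=0$, $V_0$ is convex, so it cannot take the signs $-,+,-$.
- For $n=1$, $V_1/y=1-\sum_jz_j/(y+r_j^2)^2$ is increasing.
- For $n=2$, $V_2'=2y\sum_jz_j/(y+r_j^2)^3>0$.
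- For $n\ge3$, $V_n''=\sum_jz_j[6r_j^2-2n(y+r_j^2)]/(y+r_j^2)^4<0$. Thus $V_n$ is concave and cannot take the signs $+,-,+$. ∎

Part (b) is proved in the Appendix. Viscous air damping does not alter (a), because it is the limit of an added exponential with $h_j\propto r_j\to\infty$.

### 2.3 Theoretical results for an oscillatory *β* process

By Theorem 1, splitting requires a term outside the class (4). We generalize Eq. (1) to

$$C(t)=C_\alpha(t)+x\int\varphi_\xi(t)\cos(\nu_\xi t)\,P(\mathrm d\xi). \tag{6}$$

Here $C_\alpha$ is any background of the form (4), and $P$ is any probability distribution of lines labelled by $\xi$. Each line has a frequency $\nu_\xi\ge0$ and a nonnegative, nonincreasing envelope with $\varphi_\xi(0)=1$. Lorentzian, Gaussian and Voigt lines, and arbitrary mixtures of them, are included.

The lines enter the threshold only through the moments

$$m_j=\int\!\!\int_0^\infty t^j\varphi_\xi(t)\,\mathrm dt\,P(\mathrm d\xi),\qquad j=0,1,2,$$

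which are assumed finite. We put $\gamma=1/m_0$, in agreement with Eq. (1).

Let $K(\omega)=\omega_0^2\,\mathrm i\omega\tilde C_\alpha(\mathrm i\omega)$. We assume that the background has a resonance frequency $\omega_r>0$, and define it and the decay rate $\kappa$ by

$$K(\omega_r)=\omega_r^2+2\mathrm i\kappa\omega_r .$$

It is unique because $\mathrm{Re}\,K/\omega^2$ decreases strictly. For Eq. (1), $\omega_r^2=(1-x)\omega_0^2-\tau_\alpha^{-2}$ and $\kappa=1/(2\tau_\alpha)$. Finally, define

$$g^2=\frac{x\omega_0^2}4,\qquad \varepsilon=\frac{\kappa+\gamma}{\omega_r},$$

$$\boxed{\;x_c=\frac{8/\omega_0^2}{2m_1+\kappa m_2+\sqrt{4m_0m_2+4\kappa m_1m_2+\kappa^2m_2^2}}\;} \tag{7}$$

**Theorem 2.** *(a) There is an absolute constant $c$ with the following property. If $0<x\le(1-c\varepsilon)x_c$, then $F$ has exactly one stationary point in the band $\omega_r/2\le\omega\le2\omega_r$, and it is a maximum. This holds for every choice of the frequencies $\nu_\xi$.*

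*(b) The threshold is sharp for every envelope. Consider a single line at $\nu=\omega_r$ with envelope $\Phi(\gamma t)$, and keep $\Phi$, $g/\gamma$ and $\kappa/\gamma$ fixed. If $x>x_c$, then $F$ is split within the band for all sufficiently small $\varepsilon$.*

*Proof.* Use units with $\omega_r=1$, and set

$$\eta=\kappa+g^2m_0,\qquad a=g^2m_1,\qquad b=g^2m_2\eta,\qquad J=a+\sqrt b .$$

The Cauchy–Schwarz inequality gives $m_1^2\le m_0m_2$, so $b\ge a^2$. The ratio $J/g$ increases with $g$. Solving the quadratic equation $(1-a)^2=b$ for $g^2$ shows that $J=1$ exactly at $x=x_c$. Hence $J\le\sqrt{x/x_c}$ for $x\le x_c$, whereas $b>(1-a)^2$ for $x>x_c$.

Write

$$d=\frac D2=\frac{\omega^2-K}{2}-\mathrm ig^2\omega L,\qquad L=\int\!\!\int_0^\infty\varphi_\xi(t)\left[e^{-\mathrm i(\omega-\nu_\xi)t}+e^{-\mathrm i(\omega+\nu_\xi)t}\right]\mathrm dt\,P(\mathrm d\xi). \tag{8}$$

Primes now denote derivatives in $\omega$. In Steps 1–3, all $O(\cdot)$ constants are absolute.

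*Step 1: bounds on the band.* Differentiating $K=\omega_0^2\int\mathrm i\omega(r+\mathrm i\omega)^{-1}\mathrm dm$ gives

$$|K'|\le\frac{\mathrm{Im}\,K}{\omega},\qquad |K''|\le\frac{2\,\mathrm{Im}\,K}{\omega^2}.$$

The same integral gives $\mathrm{Im}\,K\le2\kappa\max(\omega,1/\omega)$. Thus $K'$ and $K''$ are $O(\kappa)$ on the band, and $K=1+2\mathrm i\kappa+O(\kappa|\omega-1|)$.

The $j$th derivative of the first term of $L$ is bounded by $m_j$. For the second term, integrate by parts and use $\omega+\nu_\xi\ge1/2$. The initial value plus the total variation of $t^j\varphi_\xi$, averaged over $P$, is at most $2$, $2m_0$ and $4m_1$ for $j=0,1,2$. Therefore

$$|L|\le m_0+4,\qquad |L'|\le m_1+4m_0,\qquad |L''|\le m_2+8m_1 .$$

Under the hypothesis of (a), $J\le1$, so $a\le1/2$ and $b\le1$. Since the mean envelope lies between 0 and 1, we have $m_1\ge m_0^2/2$. It follows that $g^2m_0\le\gamma$ and $\eta\le\varepsilon$. Eq. (8) then yields

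$$\left|d-\tfrac12(\omega^2-1)\right|\le\eta\,[1+O(\varepsilon+|\omega-1|)], \tag{9}$$

$$|d'-\omega|\le\omega a+O(\varepsilon),\qquad |d''|\le\omega g^2m_2+O(1). \tag{10}$$

The hypothesis also forces $\varepsilon<1/c$. For large $c$ we thus have $\mathrm{Re}\,d'\ge1/8$ and $d'=O(1)$ throughout the band.

*Step 2: location of the stationary points.* At a stationary point of $|d|^2$,

$$\mathrm{Re}\,d\;\mathrm{Re}\,d'=-\mathrm{Im}\,d\;\mathrm{Im}\,d' .$$

By Eq. (9), $\mathrm{Im}\,d=O(\eta)$. Hence $\mathrm{Re}\,d=O(\eta)$, and Eq. (9) gives $|\omega-1|=O(\varepsilon)$. At such a point, Eqs. (9) and (10) imply

$$|\mathrm{Im}\,d|\,|d''|\le b+O(\varepsilon),\qquad(\mathrm{Re}\,d')^2\ge(1-a)^2-O(\varepsilon). \tag{11}$$

*Step 3: curvature.* Stationarity means that $d=\mathrm i\theta d'$ with the real number $\theta=\mathrm{Im}\,d/\mathrm{Re}\,d'$. Consequently

$$\tfrac12(|d|^2)''\ \ge\ |d'|^2-|\theta||d'||d''|\ \ge\ \frac{|d'|}{\mathrm{Re}\,d'}\Big[(\mathrm{Re}\,d')^2-|\mathrm{Im}\,d|\,|d''|\Big]. \tag{12}$$

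Moreover,

$$(1-a)^2-b=(1-J)(1-a+\sqrt b)\ge\frac{1-J}2\ge\frac{c\varepsilon}4 .$$

For large $c$ this exceeds the errors in Eq. (11). Every stationary point is then a strict minimum of $|d|^2$, so there is at most one. By Eqs. (9) and (10), $(|d|^2)'$ is negative at $\omega=1/2$ and positive at $\omega=2$, so there is exactly one. This proves (a).

*Step 4: sharpness.* Put $\omega=1+\gamma u$. The estimates on $K$ and on the second term of $L$ did not use $J\le1$. They show that, uniformly for bounded $u$,

$$\frac d\gamma\longrightarrow d_0(u)=u-\frac{\mathrm i\kappa}\gamma-\frac{\mathrm ig^2}{\gamma^2}\int_0^\infty\Phi(v)e^{-\mathrm iuv}\,\mathrm dv\qquad(\varepsilon\to0).$$

The function $|d_0|^2$ is even and tends to infinity with $|u|$. Its curvature at the origin follows from

$$d_0(0)=-\mathrm i\eta/\gamma,\qquad d_0'(0)=1-a,\qquad d_0''(0)=\mathrm i\gamma g^2m_2,$$

which give $\tfrac12(|d_0|^2)''(0)=(1-a)^2-b<0$. Hence there are $0<u_1<u_2$ with $|d_0(\pm u_1)|<|d_0(0)|<|d_0(\pm u_2)|$. These strict inequalities persist for small $\varepsilon$, so $F$ is split. ∎

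For the Lorentzian line of Eq. (1), $m_j=j!/\gamma^{j+1}$, and

$$x_c=\frac{4\gamma^2}{\omega_0^2}\left[\sqrt{1+(1+k)^2}-(1+k)\right],\qquad k=\frac\kappa\gamma. \tag{13}$$

At exact tuning this is the known condition implied by [5]. Theorem 2 shows that no detuning and no spreading of the line frequencies can lower it. For a Gaussian WDOS with standard deviation $\gamma_G$ and negligible $\kappa$, Eq. (7) gives

$$x_c=\frac{4\gamma_G^2}{(1+\sqrt{\pi/2})\,\omega_0^2}.$$

## 3. Results for the Lorentzian *β* process at arbitrary detuning

For Eq. (1), introduce

$$\lambda=\frac{x\omega_0^2}{4\gamma^2},\qquad\Delta=\frac{\mu-\omega_r}\gamma,\qquad u=\frac{\omega-\mu}\gamma,\qquad q=\lambda(\lambda+2k+2).$$

By Eq. (13), $x>x_c$ is equivalent to $q>1$. As $\varepsilon\to0$ at fixed $(\lambda,k,\Delta)$, Eq. (8) shows that $|d/\gamma|^2$ tends to

$$w(u)=\left|u+\Delta-\mathrm ik-\frac\lambda{u-\mathrm i}\right|^2=(u+\Delta)^2+k^2-2\lambda+\frac{q-2\lambda\Delta u}{1+u^2}. \tag{14}$$

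With $p=1+u^2$, define

$$R(u)=p^2+\lambda(u^2-1),\qquad f(u)=\frac{u\,(q-p^2)}{R(u)} .$$

**Theorem 3.** *The spectrum $1/w$ has at most two peaks. More precisely:*

*(a) If $q\le1$, it has one peak for every $\Delta$.*

*(b) If $q>1$ and $\lambda<1$, it has two peaks exactly when $|\Delta|<\Delta_*=\max_{u>0}f(u)$. The minimum between them satisfies $|u|<1/\sqrt3$.*

*(c) If $\lambda\ge1$, it has two peaks for every $\Delta$. The minimum between them satisfies $|u|<1$, and the constant 1 cannot be reduced.*

*Exclude the point $(q,\Delta)=(1,0)$ and the boundary $|\Delta|=\Delta_*$ in (b). Then, for small $\varepsilon$, the exact spectrum $F$ has the same number of peaks in the band of Theorem 2, and its extrema converge to those of $1/w$ in the variable $u$.*

*Proof.* Differentiation gives $w'=2N/p^2$, where

$$N=\Delta R-u(q-p^2)=u^5+\Delta u^4+2u^3+\Delta(2+\lambda)u^2+(1-q)u+\Delta(1-\lambda). \tag{15}$$

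If a quintic $u^5+e_1u^4+e_2u^3+e_3u^2+\cdots$ has only real roots, Newton's inequalities [10] give $2e_1^2\ge5e_2$ and $e_2^2\ge2e_1e_3$. Here they would require both $\Delta^2\ge5$ and $\Delta^2\le2/(2+\lambda)$, which is impossible. Thus $N$ has at most three real roots, counted with multiplicity. There are therefore at most two peaks. There are exactly two when $N$ changes from positive to negative somewhere, and that crossing is the minimum between the peaks.

*Case $\lambda<1$.* Here $R>0$ and $N=R\,(\Delta-f)$. The function $f$ is odd, and

$$\frac{f'}f=\frac1u+\frac{4up}{p^2-q}-\frac{(4p+2\lambda)u}R. \tag{16}$$

Suppose $u>0$ and $p^2>q$, so that $f<0$. Since $q>2\lambda$,

$$\frac{4p}{p^2-q}>\frac{4p}{p^2-2\lambda}>\frac{4p+2\lambda}R .$$

The last inequality holds because $4pR-(4p+2\lambda)(p^2-2\lambda)=2\lambda p^2+4\lambda^2$. Eq. (16) then gives $f'<0$. Direct differentiation also gives $f'<0$ when $p^2=q$ and $u\ne0$.

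If $q\le1$, which implies $\lambda<1$, then $f$ decreases strictly on the whole line. This proves (a).

If $q>1$, let $u_q>0$ solve $p^2=q$. Then $f$ is positive on $(0,u_q)$ and negative beyond $u_q$. By symmetry, take $\Delta\ge0$.

- If $\Delta<\Delta_*$ and $f(u_*)=\Delta_*$ with $u_*>0$, then $N(-u_*)>0>N(u_*)$. There are two peaks.
- If $\Delta\ge\Delta_*$, then $N\ge0$ for $u\ge-u_q$, and $f$ is strictly decreasing for $u<-u_q$. Thus $N$ changes sign once, and there is one peak.

At the minimum between two peaks, $f'\ge0$, so $|u|<u_q$. For $1/\sqrt3\le u<u_q$, we have

$$(4p+2\lambda)u^2-R=p(3p-4+\lambda)>0 .$$

Eq. (16), with $f>0$, then gives $f'<0$. This proves (b).

*Case $\lambda\ge1$.* If $\lambda=1$, then $N(0)=0$ and $N'(0)=1-q<0$, so the minimum is at $u=0$.

If $\lambda>1$, then $R$ has two real zeros $\pm u_\lambda$, with $0<u_\lambda<1$. At these zeros $p^2=\lambda(1-u_\lambda^2)<q$. Hence $N(-u_\lambda)>0>N(u_\lambda)$ for every $\Delta$, and the minimum lies between them. As $\Delta\to+\infty$, $N/\Delta\to R$, so the minimum tends to $-u_\lambda$. Since $u_\lambda\to1$ as $\lambda\to\infty$, the constant is optimal. This proves (c).

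*The exact spectrum.* Outside the excluded parameters, the argument above shows that every real root of $N$ is simple. For Eq. (1),

$$L=\frac1{\gamma+\mathrm i(\omega-\mu)}+\frac1{\gamma+\mathrm i(\omega+\mu)} .$$

Together with the bounds on $K$, this shows that $|d/\gamma|^2\to w$ with two $u$-derivatives on bounded intervals. Each nondegenerate extremum therefore persists, and no other appears there.

In the rest of the band, $|u|\ge U$, we have $g^2|L|=O(\gamma)$ and $g^2|L'|\le\lambda/U^2+O(\varepsilon)$. For large $U$ and small $\varepsilon$ it follows that

$$\mathrm{Re}\,d'\ge\tfrac14,\quad \mathrm{Im}\,d'=O(1),\quad \mathrm{Im}\,d=O(\gamma),\quad |\mathrm{Re}\,d|\ge\tfrac34\gamma|u+\Delta|-O(\gamma),$$

with constants independent of $U$. These bounds exclude stationary points once $U$ is large enough. ∎

## 4. Discussions: interpretation of the double peak in the fluorosilicate glass

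Theorem 1 supports the introduction of $\mu\ne0$ in [3], and shows that the need for it is not an artefact of using only two relaxation times. Within the single-mode description, a conventional $\beta$ relaxation cannot cause the double peak, even if its loss peak coincides with the natural frequency. The conclusion tolerates noise. If each of the four rises and falls in a measured spectrum exceeds $2h$ decibels, no model of the form (4) fits all five points within $h$ decibels.

Theorem 3 modifies the conclusion of [3] that close tuning is required. In the narrow-band limit, tuning is needed for a second maximum to exist only when

$$x_c<x<4\gamma^2/\omega_0^2 .$$

For larger $x$, detuning affects only its visibility. When $\lambda>1$, $k>0$ and $|\Delta|$ is large, Eq. (14) gives $w\sim\Delta^2$ at the weak peak and $w\to k^2$ at the main peak. The height ratio is therefore about $(k/\Delta)^2$.

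As an example, take the values $x=0.0002$ and $\mu\tau_\alpha=38000$ used in [3], with $\omega_0\approx\mu$. Then $\lambda\approx72200/(\gamma\tau_\alpha)^2$. Splitting is possible for $\gamma\tau_\alpha\lesssim418$ and needs no tuning for $\gamma\tau_\alpha\lesssim269$. The narrowest line considered there, $\gamma\tau_\alpha=200$, falls in the latter regime.

The use of the spectral minimum to estimate $\mu$ also acquires an error bar. By Eq. (15), the minimum is at $\mu$ only if $\Delta=0$ or $\lambda=1$. Otherwise it is displaced, but always by less than $\gamma$.

These results show that a double peak requires non-relaxational dynamics, but they do not locate its origin. A small attached resonator with mass ratio $x$, that is, a classical vibration absorber [11], gives the same limit (14). The two explanations could be separated by changing the specimen. For a material process, the fitted $\mu$, $\gamma$ and $x$ must be independent of the specimen mass and the supports.

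## 5. Conclusions and remarks

We proved that no distribution of relaxation times can split a flexural resonance. For an oscillatory $\beta$ process, Eq. (7) gives the least strength that can split it, uniformly over all line frequencies and relaxational backgrounds, with a relative error of order $\varepsilon$ in the lower bound. For the Lorentzian model, the one-peak and two-peak regions were determined at all detunings, together with a sharp bound on the position of the minimum. Theorem 1 is exact at any damping, whereas Theorems 2 and 3 concern lightly damped resonances. Interference between different beam modes, nonlinearity and aging during the decay are outside the model.

## Appendix: On relaxation functions with finitely many alternating derivatives

A function is *$\ell$-times monotone* if $(-1)^jC^{(j)}$ is nonnegative, nonincreasing and convex for $0\le j\le\ell-2$. This class is closed under forward shifts and positive mixtures. We use two published results, which are combined in the same way in criteria of Pólya type [14].

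- **Williamson [12].** The $\ell$-times monotone functions on $(0,\infty)$ are exactly the functions $\int_{[0,\infty)}(1-rt)_+^{\ell-1}\,\mathrm dm(r)$ with $m\ge0$.
- **Askey [13].** The function $(1-|\mathbf x|)_+^\nu$ has a nonnegative Fourier transform on $\mathbb R^n$ if $\nu\ge(n+1)/2$.

*Proof of Theorem 1(b).* The function $C$ is 8-times monotone and bounded, so its measure $m$ is finite. The transform of $(1-rt)_+^7$ at $\mathrm i\omega$ is bounded by $2/\omega$ and is continuous in $r\ge0$, with the value $1/(\mathrm i\omega)$ at $r=0$. As before, it suffices to treat finite sums with $r_j>0$. Then $C$ has compact support, and Eq. (3) becomes

$$W=y^2-2\omega_0^2C(0)y+2y\int_0^\infty\Lambda(t)\cos\omega t\,\mathrm dt,$$

$$\Lambda(t)=-\omega_0^2C'(t)+\omega_0^4\int_0^\infty C(v)C(v+t)\,\mathrm dv .$$

Both terms of $\Lambda$ are 7-times monotone. Thus $\Lambda''$ is 5-times monotone, bounded and compactly supported. Two integrations by parts give

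$$y\int_0^\infty\Lambda\cos\omega t\,\mathrm dt=-\Lambda'(0)-\int_0^\infty\Lambda''\cos\omega t\,\mathrm dt .$$

Let $j_2$ be the spherical Bessel function. Since $(-\mathrm d/\mathrm dy)^3\cos(t\sqrt y)=(t^6/8)\,j_2(\omega t)/(\omega t)^2$,

$$\frac{\mathrm d^3W}{\mathrm dy^3}=\frac14\int_0^\infty\Lambda''(t)\,\frac{j_2(\omega t)}{(\omega t)^2}\,t^6\,\mathrm dt. \tag{A1}$$

The right-hand side is a positive multiple of the Fourier transform of $\Lambda''(|\mathbf x|)$ on $\mathbb R^7$. By Williamson's theorem, $\Lambda''$ is a positive mixture of the functions $(1-rt)_+^4$. By Askey's theorem, Eq. (A1) is therefore nonnegative. Hence $\mathrm dW/\mathrm dy$ is convex and cannot take the signs $-,+,-$. ∎

Four-times monotonicity is not sufficient. For $C=(1-t)_+^3$ and $s=\mathrm i\omega$,

$$s\tilde C=1-\frac3s+\frac6{s^2}-\frac{6(1-e^{-s})}{s^3},\qquad \frac{\mathrm d}{\mathrm d\omega}|s\tilde C|^2=\frac{6+12\cos\omega}{\omega^3}+O(\omega^{-4}).$$

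Thus $|s\tilde C|^2$ has infinitely many strict local minima. Since $W/\omega_0^4\to|s\tilde C|^2$ as $\omega_0\to\infty$, the spectrum can have arbitrarily many peaks. The least order of monotonicity that prevents splitting therefore lies between 5 and 8. We have not determined its exact value.
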